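\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{cov}{Covering Lemma}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem*{defi}{Definition}
\newcommand{\C}{\mathbf C}
\newcommand{\Cb}{\widehat{\mathbf C}}
\newcommand{\D}{\mathbf D}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\VV}{\mathcal V}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\modu}{mod}

\begin{document}
\title{\bf One finite cut is enough for a Yoccoz theorem,\\ for rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the boundary of a simply connected attracting basin of a rational map is locally connected as soon as the finitely many holes containing a preimage of the basin can be cut at eventually periodic points, unless it contains an indifferent cycle, a Siegel boundary or a solenoid. Neither a puzzle nor any other condition on the critical orbits is required.
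\end{abstract}

\section{Introduction}

A rational map $f$ of degree at least two splits the sphere into its Fatou set and its Julia set $J(f)$. When the boundary of a simply connected attracting basin is locally connected, the dynamics on it is a quotient of an expanding map of the circle. For polynomials much is known about when this happens. Roesch and Yin~\cite{RY} showed that bounded attracting and parabolic components are Jordan domains. The basin of infinity, in the absence of indifferent cycles and of infinite renormalization, was treated by Yoccoz, by Kahn and Lyubich~\cite{KL2} and by Kozlovski and van Strien~\cite{KS}.

These proofs start from a puzzle built with external rays. For rational maps, puzzles have been found one family at a time, for instance for Newton maps~\cite{Ro,WYZ,DS} and McMullen maps~\cite{QWY}. The general problem is discussed in~\cite{DR} and~\cite{CDKS}. Zeng~\cite{Ze} recently treated the wandering boundary components of infinitely connected basins. Here we consider simply connected basins of arbitrary rational maps.

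Let $U$ be such a basin, fixed by $f$, with its attracting point at $\infty$. The {\it holes} of $U$ are the components of $\Cb\setminus\ol U$. A hole is {\it polar} if it contains a pole, that is, another preimage of $U$. There are fewer than $\deg f$ polar holes. A {\it rational ray} is an arc in $\Cb\setminus\partial U$, landing on $\partial U$, whose germ at the landing point is mapped by an iterate of $f$ onto a periodic germ of such an arc. A hole $H$ {\it can be cut} if two distinct points of $\partial H$ are each the landing point of a rational ray in $U$ and of a rational ray in $H$.

A {\it solenoid} is a compact set, invariant under an iterate of $f$, on whose space of components this iterate acts as an adding machine (an infinite inverse limit of cyclic permutations). Infinite renormalization produces solenoids. We consider the following condition on a set $\Lambda\subset J(f)$:
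\begin{quote}
(N) \ $\Lambda$ contains no indifferent periodic point, no boundary of a Siegel disk and no solenoid.
\end{quote}

\begin{thm}\label{t:basin}
Let $U$ be a simply connected fixed attracting Fatou component of a rational map. If $\partial U$ satisfies {\rm(N)} and every polar hole can be cut, then $\partial U$ is locally connected.
\end{thm}

So the construction of a puzzle is replaced by the choice of two points on each of finitely many holes. The critical points, on $\partial U$ or elsewhere, may be recurrent in any other way and may have dense orbits. The map may also be renormalizable with respect to the chosen cuts.

Theorem~\ref{t:basin} comes from a statement on general invariant sets. Let $\Lambda\subset J(f)$ be compact with $f(\Lambda)\subset\Lambda$. We say that {\it pullbacks shrink along} $\Lambda$ if there are $r>0$ and $\varepsilon_n\to0$ such that every continuum $Y$ meeting $\Lambda$ satisfies
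$$\diam f^n(Y)\le r\ \Longrightarrow\ \diam Y\le\varepsilon_n .$$

\begin{defi}
Choose a coordinate with $\infty\notin\Lambda$. A {\it cutting graph} for $\Lambda$ is a finite connected graph $\Gamma\ni\infty$ such that:
\begin{enumerate}
\item $\Gamma\cap\Lambda$ is finite, and $f$ maps a neighborhood of this set in $\Gamma$ into $\Gamma$;
\item for every face $Q$ of $\Gamma$, the set $\ol Q\cap\Lambda$ separates no pole from $\infty$.
\end{enumerate}
\end{defi}

\begin{thm}\label{t:shrink}
If $\Lambda$ satisfies {\rm(N)} and has a cutting graph, then pullbacks shrink along $\Lambda$.
\end{thm}

\begin{cor}\label{c:julia}
Let $f$ be a rational map without indifferent cycles. Suppose that its recurrent critical points in $J(f)$ lie in a compact invariant set $\Lambda\subset J(f)$ which has a cutting graph and contains no solenoid. Then pullbacks shrink along $J(f)$, and $J(f)$ is locally connected if it is connected.
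\end{cor}

One may take for $\Lambda$ the whole Julia set, or a boundary as in Theorem~\ref{t:basin}. The closest earlier result that needs no global puzzle is the existence of complex bounds for real analytic maps~\cite{CST}, which relies on real methods.

These results fall short of a complete answer. Indifferent cycles are excluded, so nothing is said on the conjecture of~\cite{RY} about Siegel disks. Condition (N) also excludes the adding machines that do not come from renormalization. Hence for the basin of infinity of a polynomial, where there is no polar hole, we obtain slightly less than~\cite{KS}. Finally, cuts do not always exist. For $e^{2i\pi t}z^2(z-3)/(1-3z)$ with irrational rotation number, the unit disk is a polar hole with no eventually periodic point on its boundary~\cite{Pe}.

\begin{ques}
Under {\rm(N)}, are irrational rotations the only obstacle to cutting a polar hole?
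\end{ques}

\subsection{Overview}

Theorem~\ref{t:basin} and Corollary~\ref{c:julia} are deduced in section~\ref{s:end}, through the following lemma.

\begin{lem}\label{l:lc}
Let $U$ be a simply connected fixed attracting Fatou component. If pullbacks shrink along $\partial U$, then $\partial U$ is locally connected.
\end{lem}
\begin{proof}
The map $f|_U$ is conjugate to a Blaschke product of degree $d\ge2$ with an attracting fixed point. So there are a Jordan disk $U_0\Subset U$, with $U\setminus U_0$ within $r/2$ of $\partial U$, and a homeomorphism $\gamma:\mathbf R/\mathbf Z\times[0,\infty)\to U\setminus U_0$ with $f(\gamma(\theta,t+1))=\gamma(d\theta,t)$.

Call a path in $U\setminus U_0$ {\it short} if its diameter is at most $r/2$. Join one of its points to a nearest point of $\partial U$ by a segment. A lift in $U$ of this union by $f^n$ ends on $\partial U$. Hence the lifts in $U$ of a short path have diameter at most $\varepsilon_n$.

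Choose $N$ with $\varepsilon_N\le r/4$. Let $L(T)$ be the least number such that every path $\gamma(\theta,[0,T])$ can be divided into $L(T)$ short paths. The lifts by $f^N$ of two consecutive short paths form a short path, so $L(T+N)\le L(N)+\lceil L(T)/2\rceil$. Thus $L$ is bounded, and $\diam\gamma(\theta,[n,\infty))\le\varepsilon_n\sup L$. The curves $\gamma(\cdot,t)$ converge uniformly, and $\partial U$ is a continuous image of the circle.
\end{proof}

\subsection{About the proof of Theorem~\ref{t:shrink}}

A cutting graph is invariant only near $\Lambda$, so the pullbacks of its faces are not nested. We make them nested by truncating them at each step (section~\ref{s:puzzle}). The maps between the pieces are then not proper.
\begin{itemize}
\item A truncated chain can be completed to an abstract branched covering, to which the Covering Lemma of Kahn and Lyubich~\cite{KL1} applies. Coming back to the plane costs an additive error, bounded by the area of the chain (section~\ref{s:mod}). A bounded error of a similar kind, for hyperbolic area, appears in~\cite{PRW}.
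\item For a uniformly recurrent itinerary we follow the scheme of~\cite{KL2,KS,QY,RY}, where many levels of a nest are added before the Covering Lemma is applied. The enhanced nest of~\cite{KSS} is replaced by a short construction with return words~\cite{Du}, and each level is truncated at its own height (section~\ref{s:rec}).
\item Pullbacks that do not shrink therefore accumulate on a set whose itinerary is periodic for {\it every} cutting graph (section~\ref{s:acc}).
\item This set may be assumed to enclose no pole. A count of fixed points then provides a new cutting graph for which the itinerary is not periodic (section~\ref{s:per}). So the refinements of the puzzle come out of the proof, and are needed only near the set where shrinking fails.
\end{itemize}

\section{Rays and truncated puzzles}\label{s:puzzle}

\subsection{Notations}

Distances and areas are spherical. A {\it disk} is a simply connected hyperbolic Riemann surface. The {\it hull} $\widehat K$ of a compact set $K\subset\C$ is its union with its bounded complementary components, and $K$ is {\it full} if $K=\widehat K$. If $f$ has no pole in $\widehat K$, it maps $\widehat K$ into the hull of $f(K)$.

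We often use the following fact. If the image of a continuum by $f$ is small, then so is the continuum, uniformly.

\subsection{Rays}\label{s:rays}

Let $C$ be a compact invariant set with finitely many components, none of them a point. Let $a\in C$ be a repelling periodic point with multiplier $\lambda$. A {\it periodic ray} at $a$ is an arc in $\Cb\setminus C$ landing at $a$ whose germ is periodic.

Let $B$ be a small round disk in the linearizing coordinate at $a$. By invariance, $\lambda^{-1}(B\setminus C)\subset B\setminus C$. The increasing union $\bigcup_n\lambda^n(B\setminus C)$ is invariant under $\lambda$, and its components are disks. If one of them is fixed by $\lambda^k$, its quotient is an essential annulus in the torus $\C^*/\lambda^k$. The closed geodesic of this annulus lifts to a periodic ray, which we call {\it geodesic}.

Two geodesic rays have equal or disjoint germs, and $f$ maps geodesic rays to geodesic rays. Every periodic ray is homotopic near $a$, in $B\setminus C$, to a geodesic one.

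\subsection{Puzzles}\label{s:pieces}

Let $\Gamma$ be a cutting graph for a compact invariant set $S$. Choose a compact set $E\ni\infty$, disjoint from $S$, such that:
\begin{itemize}
\item $E\cup\Gamma$ is connected and $f(\Gamma\setminus E)\subset\Gamma$;
\item for each face $Q$, each finite pole is joined to $\infty$ by an arc $c$ with $c\cap\ol Q\subset E$.
\end{itemize}
To get $E$, remove from $\Gamma$ a small neighborhood of $\Gamma\cap S$. Then add the sets $c\cap\ol Q$, where the arcs $c$ avoid $\ol Q\cap S$. Each component of $c\cap\ol Q$ meets $\Gamma$.

For a small $\epsilon>0$, define the {\it height}
$$\chi(z)=\min\bigl(1,\max(0,\dist(z,E)/\epsilon-1)\bigr),\qquad \chi_n=\min_{0\le j<n}\chi\circ f^j,\qquad \chi_0=1 .$$
It vanishes near $E$ and equals $1$ near $S$.

The faces of $\Gamma$ are our letters. A set {\it follows} the word $w=w_0\dots w_{n-1}$ if its image by $f^j$ lies in $w_j$ for all $j<n$. For $0\le s<1$ put
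$$P^s(w)=\{z\mid z\text{ follows }w,\ \chi_{|w|}(z)>s\},\qquad P(w)=P^0(w).$$

\begin{lem}\label{l:model}
There are a finite set $\VV\subset\C$ and an integer $\Delta_0$ with the following property. Let $V\subset\C$ be a disk, $Q$ a face, and $V'$ a component of $Q\cap\{\chi>s\}\cap f^{-1}(V)$. Then $V'$ is a disk. It embeds conformally in a disk to which $f|_{V'}$ extends as a proper map onto $V$, of degree at most $\Delta_0$ and with critical values in $\VV$.
\end{lem}
\begin{proof}
The closure of $Q\cap\{\chi>0\}$ lies in $\ol Q\setminus E$, so its hull contains no pole. Since $\Gamma\cup\{\chi\le s\}$ is connected, the components of $Q\cap\{\chi>s\}$ are disks. By the maximum principle $V'$ is a disk.

Cover the hull by finitely many Jordan domains with disjoint closures free of poles. A function holomorphic near a closed Jordan domain can be written on it as $p\circ\phi$, with $\phi$ univalent and $p$ a polynomial \cite[Theorem~3.1]{Ri}. The required disk is the component of $p^{-1}(V)$ containing $\phi(V')$. Take for $\VV$ the critical values of these finitely many polynomials.
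\end{proof}

In particular the components of $P^s(w)$ are disks. The same holds if the bound $s$ depends on the position in the word. We put $\Delta=\Delta_0^{\#\VV}$.

\begin{defn}
The {\it multiplicity} $m(u,v)$ is the largest number of suffixes of $uv$, of length at least $|v|$, that are all prefixes of one same word.
\end{defn}

\begin{lem}\label{l:mult}
\begin{enumerate}
\item A point follows at most $m(u,v)$ of these suffixes.
\item $m(u,vy)\le m(u,v)$ and $m(u_1u_2,v)\le m(u_1,u_2v)+m(u_2,v)$.
\item If $v$ ends with $I$, then $m(u,v)$ is at most the number of occurrences of $I$ in $uv$.
\end{enumerate}
\end{lem}
\begin{proof}
The first point holds because the faces are disjoint, and the second is immediate. For the third, the suffixes that are counted all end with $I$ and are prefixes of the longest one. They give distinct occurrences of $I$ in it.
\end{proof}

\section{Modulus techniques}\label{s:mod}

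\subsection{Capacities}

For a continuum $A$ in an open set $O$, let $\capa(A,O)$ be the infimum of $\int|\nabla\varphi|^2$ over Lipschitz functions $0\le\varphi\le1$ equal to $1$ on $A$ and to $0$ outside $O$. One may require compact support in $O$. For Jordan disks, $\capa(A,O)=1/\modu(O\setminus A)$.

A proper map of degree $D$ multiplies Dirichlet integrals by $D$ under pullback. If $O_0\supset A_0\supset O_1\supset\dots\supset O_\nu\supset A_\nu$, averaging test functions gives
\begin{equation}\label{e:series}
\capa(A_\nu,O_0)\le\frac1{\nu+1}\max_j\capa(A_j,O_j).
\end{equation}

\begin{lem}\label{l:crit}
Let $Y_k\subset P(w_k)$ be continua meeting $J(f)$, with $\inf\diam Y_k>0$ and $|w_k|\to\infty$. Then $\capa(Y_k,P(w_k))$ is unbounded.
\end{lem}
\begin{proof}
The component of $P(w_k)$ containing $Y_k$ is a disk which avoids a fixed neighborhood of $\infty$. If the capacities were bounded, it would contain a neighborhood of $Y_k$ of definite size. The iterates of $f$ would then be bounded near a limit point of the sets $Y_k\cap J(f)$, contrary to Montel's theorem.
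\end{proof}

\subsection{The Kahn--Lyubich Lemma}

\begin{cov}[\cite{KL1}]
Let $g:(\wt V,A',A)\to(V,B',B)$ be a branched covering between two nests of Jordan disks, of degree $D$ on $\wt V$ and $d$ on $A'$. Let $\eta\in(0,1]$. There is $\epsilon(\eta,D)>0$ such that, if
$$\modu(B'\setminus B)>\eta\modu(\wt V\setminus A)\quad\text{and}\quad 0<\modu(\wt V\setminus A)<\epsilon(\eta,D),$$
then $\modu(V\setminus B)<2\eta^{-1}d^2\modu(\wt V\setminus A)$.
\end{cov}

We use it in the following form. Let $g:\wt V\to V$ be a proper map between disks, of degree at most $D$. Let $A$ and $B$ be continua with $g(A)\subset B\subset B'\subset V$, where $B'$ is a disk. Let $d$ be the degree of $g$ on the component of $g^{-1}(B')$ containing $A$. Then
\begin{equation}\label{e:KL}
\capa(A,\wt V)\le\max\bigl\{K(\eta,D),\ \eta\capa(B,B'),\ 2\eta^{-1}d^2\capa(B,V)\bigr\}.
\end{equation}
This follows by approximating $B$ from outside, and $B'$ and $V$ from inside, by Jordan disks.

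\subsection{Pulling back along a truncated chain}

\begin{lem}\label{l:pull}
There is $c>0$ with the following property. Let $u,v$ be words, $t=|u|$, $m=m(u,v)$ and $0<a<b\le1$. Let $A$ be a continuum following $u$, with $\chi_t\ge b$ on $A$. Let $V$ be a disk with $f^t(A)\subset V\subset P(v)$, and put $O=P^a(u)\cap f^{-t}(V)$.
\begin{enumerate}
\item We have $\capa(A,O)\le\Delta^m\capa(f^t(A),V)+cm\Delta^m(b-a)^{-2}$.
\item Suppose $f^t(A)\subset B\subset B'\subset V\cap P(v')$, where $B$ is a continuum, $B'$ is a disk and $v'$ begins with $v$. Put $m'=m(u,v')$. Then for $\eta\in(0,1]$,
$$\capa(A,O)\le\max\Bigl\{K(\eta,\Delta^m),\ \eta\capa(B,B'),\ \frac{2\Delta^{2m'}}{\eta}\capa(B,V)\Bigr\}+\frac{cm\Delta^m}{(b-a)^2}.$$
\end{enumerate}
\end{lem}
\begin{proof}
Let $V_t=V$, and let $V_j$ be the component of $u_j\cap\{\chi>0\}\cap f^{-1}(V_{j+1})$ containing $f^j(A)$. These are disks. By Lemma~\ref{l:mult}, no point lies in more than $m$ of them.

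{\it Completion.} We construct abstract disks $\wt V_j\supset V_j$, with $\wt V_t=V$, and proper maps $g_j:\wt V_j\to\wt V_{j+1}$ extending $f|_{V_j}$. Lemma~\ref{l:model} gives a proper extension over $V_{j+1}$. Its critical values lie in the interior of a closed Jordan disk contained in $V_{j+1}$. Over the complement of that disk it is a cyclic covering of an annulus, which extends over the larger annulus in $\wt V_{j+1}$. This defines $g_j$, whose critical values lie in $\VV\cap V_{j+1}$.

Each point of $\VV$ lies in at most $m$ of the $V_j$. So $g=g_{t-1}\circ\dots\circ g_0$ has degree at most $\Delta^m$, and $f^j$ is at most $\Delta^m$-to-one on $V_0$. In particular $\capa(A,\wt V_0)\le\Delta^m\capa(f^t(A),V)$.

The components of the preimages of $B'$ in the $\wt V_j$ are disks. The map $g_j$ can be ramified on one of them only if a point of $\VV\cap V_{j+1}$ is mapped into $B'$ by $f^{t-j-1}$. That point then follows the corresponding suffix of $uv'$. Hence the degree of $g$ over $B'$ is at most $\Delta^{m'}$ on each component, and (\ref{e:KL}) bounds $\capa(A,\wt V_0)$ by the maximum in point~2.

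{\it Back to the plane.} Let $\psi$ be a test function for $(A,\wt V_0)$ with compact support. On $V_0$ put
$$\varphi=\min\bigl(\psi,\ \max(0,\chi_t-a)/(b-a)\bigr).$$
A point $z\in\partial V_0$ has $\chi_t(z)=0$ or $f^t(z)\in\partial V$. Indeed, an orbit which meets $\Gamma$ stays in $\Gamma$ as long as $\chi>0$. So $\varphi$ has compact support in $V_0$. Extended by zero, it is a test function for $(A,O)$. Its Dirichlet integral exceeds that of $\psi$ by at most
$$\frac1{(b-a)^2}\sum_{j<t}\int_{V_0}|\nabla(\chi\circ f^j)|^2\le\frac{\Delta^m}{\epsilon^2(b-a)^2}\sum_{j<t}\operatorname{area}(V_j)\le\frac{4\pi m\Delta^m}{\epsilon^2(b-a)^2}.\qedhere$$
\end{proof}

\section{The uniformly recurrent case}\label{s:rec}

A word is {\it recurrent} in a sequence if it occurs in it infinitely often. In this section we assume that $\Gamma\subset E$. The sets
$$L^b(w)=\{z\in P(w)\mid\chi_{|w|}(z)\ge b\},\qquad 0<b\le1,$$
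are then compact.

\begin{prop}\label{p:rec}
Let $\xi$ be a sequence which is not eventually periodic, and in which every recurrent word occurs with bounded gaps. Let $X$ be a continuum following $\xi$, with $\chi=1$ on its orbit. Then $\capa(X,P(w))$ is bounded for a sequence of arbitrarily long prefixes $w$ of $\xi$.
\end{prop}

\subsection{The nest of return words}

A {\it complete return} to a word $I$ is any word $\rho I$ which begins with $I$ and contains exactly two occurrences of $I$.

Let $I_0$ be a recurrent letter of $\xi$, and $p_0=1$. Suppose that $I_n$ is recurrent. The words $\rho$ leading from one occurrence of $I_n$ in $\xi$ to the next take finitely many values, and are not eventually constant. So there are two distinct ones, $\rho'$ and $\rho$, such that
$$I_{n+1}=\rho'\rho I_n$$
is recurrent. Put $p_{n+1}=|\rho'\rho|$. Let $J_{n+1}$ be $I_{n+1}$ with its last $p_n$ letters deleted.

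\begin{lem}\label{l:nest}
\begin{enumerate}
\item $I_{n+1}$ begins and ends with $I_n$, and contains it exactly three times.
\item In any word, two occurrences of $I_n$ are at least $p_n$ apart.
\item $p_{n+1}\ge2p_n$, $|I_n|<2p_n$, and $J_{n+1}$ contains $I_n$ twice.
\end{enumerate}
\end{lem}
\begin{proof}
The first point is clear. By it, two occurrences of $I_{n+1}$ less than $p_{n+1}$ apart are $|\rho'|$ apart. The second one then begins with both $\rho I_n$ and $\rho'I_n$, so $\rho=\rho'$, which is false. This proves point~2. Hence $|\rho|,|\rho'|\ge p_n$, and point~3 follows since $|I_n|=p_0+\dots+p_n$.
\end{proof}

\subsection{Estimates on the capacities}

Put $\eta=1/(2\Delta)$. Choose an integer $\nu\ge1$, and then $\sigma<1$, with
$$\frac{2\Delta^{18}}{\eta(\nu+1)}\le\eta,\qquad \sigma^{-2(\nu+2)}\le\frac32 .$$
Fix a large integer $N$. For $1\le n\le N$, level $n$ is given the heights
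$$a_n=\sigma^{N+1-n},\qquad b_n=\sigma^{N-n},\qquad \delta_n=b_n-a_n .$$
Thus $b_n=a_{n+1}$. Let $\kappa_n$ be the supremum of
$$\capa\bigl(A,\ P(I_n)\cap P^{a_n}(J_n)\bigr)$$
over all complete returns $T$ to $I_n$ and all components $A$ of $L^{b_n}(T)$.

Suppose that $I_n$ occurs only once in $yI_n$. Then $m(y,I_n)=1$. By Lemma~\ref{l:pull}(1), every component $A$ of $L^{b_n}(yT)$ satisfies
\begin{equation}\label{e:land}
\capa\bigl(A,\ P(yI_n)\cap P^{a_n}(yJ_n)\bigr)\le\Delta(\kappa_n+c\,\delta_n^{-2}).
\end{equation}

\begin{lem}\label{l:step}
There is $c_1$, independent of $n$ and $N$, such that for $\nu<n\le N-2$,
$$\kappa_{n+2}\le\frac12\max_{n-\nu\le j\le n}(\kappa_j+c\,\delta_j^{-2})+c_1\delta_{n+2}^{-2}.$$
\end{lem}
\begin{proof}
Write $I_{n+2}=u_1I_n$, $I_n=u_2I_{n-\nu}$ and $u=u_1u_2$. Let $T=uR$ be a complete return to $I_{n+2}$, and $A$ a component of $L^{b_{n+2}}(T)$.

The final occurrence of $I_{n+1}$ in $T$ starts at a position at least $2p_{n+2}>|u|$. So $R$ contains $I_{n+1}$. For $n-\nu\le j\le n$, let $y_jI_j$ and $y_jT_j$ be the prefixes of $R$ ending with the first and with the second occurrence of $I_j$. Note that $y_{n-\nu}$ is empty. Let $A_j$ and $O_j$ be the components containing $f^{|u|}(A)$ of
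$$L^{b_j}(y_jT_j)\qquad\text{and}\qquad P(y_jI_j)\cap P^{a_j}(y_jJ_j).$$
The word $y_{j+1}J_{j+1}$ contains $I_j$ twice, so it begins with $y_jT_j$. Since $a_{j+1}=b_j$, we get $O_{j+1}\subset A_j$.

Put $V=O_{n-\nu}$, $B'=O_n$ and $B=A_n$. Let $K^*=\Delta\max_j(\kappa_j+c\,\delta_j^{-2})$. By (\ref{e:land}) and (\ref{e:series}),
$$\capa(B,B')\le K^*,\qquad\capa(B,V)\le K^*/(\nu+1).$$

We now bound the multiplicities with Lemma~\ref{l:mult}. Each level contributes at most $3$, so $m(u,I_{n-\nu})\le3(\nu+2)$ and $m(u_1,I_n)\le6$. The word $u_2y_nI_n$ begins with $I_n$. Since $|u_2|<2p_n$, at most two occurrences of $I_n$ start in $u_2$, and only one starts later. Hence
$$m(u,y_nI_n)\le m(u_1,I_n)+m(u_2,y_nI_n)\le9 .$$
This last bound does not depend on $\nu$.

Apply Lemma~\ref{l:pull}(2) with $v=I_{n-\nu}$, $v'=y_nI_n$ and the heights $a_{n+2},b_{n+2}$. By the choice of $\nu$ we obtain $\capa(A,O)\le\eta K^*+c_1\delta_{n+2}^{-2}$, where $O\subset P(I_{n+2})\cap P^{a_{n+2}}(u)$. Finally $u$ begins with $J_{n+2}$, because $|I_{n-\nu}|<p_{n+1}$.
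\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rec}]
On $P(I_n)$, consider $(\chi_{|I_n|}-a_n)/\delta_n$ truncated to $[0,1]$, and extend it by zero. This test function is Lipschitz because $\chi$ vanishes near $\Gamma$. It shows that $\kappa_n\le M\delta_n^{-2}$ for $n\le\nu+2$, with $M$ independent of $N$. We may take $M\ge3c+4c_1$.

In Lemma~\ref{l:step} we have $\delta_j^{-2}\le\frac32\delta_{n+2}^{-2}$. By induction, $\kappa_n\le M\delta_n^{-2}$ for all $n\le N$. Now $\delta_N=1-\sigma$. Apply (\ref{e:land}) to the prefix $yT$ of $\xi$ ending with the second occurrence of $I_N$. We get
$$\capa(X,P(yI_N))\le\Delta(M+c)(1-\sigma)^{-2}$$
for every $N$.
\end{proof}

\section{Accumulation of pullbacks that do not shrink}\label{s:acc}

In this section $\Lambda'\subset J(f)$ is any compact invariant set.

\subsection{Bad sequences}

\begin{defn}
A {\it bad sequence} is a sequence $(X_k,n_k)$, where the $X_k$ are non-degenerate continua meeting $\Lambda'$, of one of two kinds:
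\begin{itemize}
\item[(I)] $\inf\diam X_k>0$, $n_k<\infty$ and $\diam f^{n_k}(X_k)\to0$;
\item[(II)] $n_k=\infty$ and $\sup_j\diam f^j(X_k)\to0$.
\end{itemize}
Its {\it support} consists of the limits, along subsequences, of sets $f^{j_k}(X_k)$ with $j_k\le n_k$ and $\sup_{j_k\le j\le n_k}\diam f^j(X_k)\to0$. It is a non-empty compact subset of $\Lambda'$.
\end{defn}

\begin{lem}\label{l:nobad}
If there is no bad sequence, pullbacks shrink along $\Lambda'$.
\end{lem}
\begin{proof}
Since there is none of kind II, there is $\tau>0$ such that no non-degenerate continuum meeting $\Lambda'$ has all its iterates of diameter at most $\tau$. Since there is none of kind I, there is $r>0$ such that, for $Y$ meeting $\Lambda'$, $\diam f^n(Y)\le r$ implies $\diam f^j(Y)\le\tau$ for all $j\le n$. So every Hausdorff limit of such continua $Y$, as $n\to\infty$, is a point.
\end{proof}

A {\it refinement} of a bad sequence is a bad sequence of the same kind, obtained by passing to a subsequence and to subintervals of the time intervals $[0,n_k]$. This does not increase the support. A bad sequence is {\it minimal} if no refinement has a smaller support.

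\begin{lem}\label{l:min}
Every bad sequence has a minimal refinement. The support $S$ of a minimal sequence is invariant. Given a neighborhood $W$ of $S$ and $\rho>0$, there is a refinement in which all the sets $f^j(X_k)$, $j\le n_k$, lie in $W$ and have diameter at most $\rho$.
\end{lem}
\begin{proof}
Go through a countable basis of open sets. At each step pass to a refinement whose support avoids the given set, if there is one. Then take a diagonal sequence. In kind I we keep the original starting times during this process, as they do not affect the support. The result is minimal.

In kind I, replacing $n_k$ by $n_k-i$ for a fixed $i$ is a refinement. This gives $f(S)\subset S$, which is clear in kind II.

The last statement is also clear in kind II. In kind I, start at the last time when the diameter is at least $\tau$, for a small enough fixed $\tau$.
\end{proof}

\subsection{The itinerary is periodic}

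\begin{prop}\label{p:per}
Let $S$ be the support of a minimal bad sequence. Suppose that all periodic points in $S$ are repelling and, if the sequence is of kind {\rm II}, that there is no bad sequence of kind {\rm I}. Let $\Gamma$ be a cutting graph for $S$. Then there are a periodic sequence $\pi$ of faces and a refinement in which each $X_k$ follows $\pi$ up to time $n_k$. In particular, every finite word followed by a point of $S$ occurs in $\pi$.
\end{prop}
\begin{proof}
The last assertion follows from the first, since the faces are open and, by minimality, $n_k$ may be lowered by any constant.

\medskip{\it $*$ Near the cut points.} The set $Z=\Gamma\cap S$ is finite and invariant, and its cycles are repelling. An orbit staying near $Z$ follows an orbit of $Z$, and the inverse branches along the cycles contract. So for a small neighborhood $\NN$ of $Z$, and then for small $\rho$, the following hold.
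\begin{itemize}
\item[(a)] Only the points of $Z$ have their whole orbit in $\ol\NN$. If $Y,\dots,f^n(Y)\subset\NN$ for a continuum $Y$, then $\diam Y$ is small when $\diam f^n(Y)$ is, uniformly in $n$.
\item[(b)] If $y,\dots,f^{n-1}(y)\in\NN$, the pullback of the ball $B(f^n(y),2\rho)$ along this orbit stays in $\{\chi=1\}$, and its degree is bounded independently of $n$.
\end{itemize}
Moreover $f$ permutes the germs of faces along each cycle in $Z$. So there is $q_0$ such that:
\begin{itemize}
\item[(c)] an orbit which avoids $\Gamma$ and passes close enough to $Z$ follows an arbitrarily long word of period $q_0$.
\end{itemize}
Choose a neighborhood $W$ of $S$, and decrease $\rho$, so that $\chi=1$ within $3\rho$ of $\ol W$ and $\ol W\setminus\NN$ is more than $3\rho$ away from $\Gamma$. Refine as in Lemma~\ref{l:min}.

Call a time $j$ {\it far} if $f^j(X_k)\not\subset\NN$. By (a), in kind II there are infinitely many far times, and in kind I we may replace $n_k$ by the last far time. At far times $f^j(X_k)$ avoids $\Gamma$. Since $f(\Gamma\cap W)\subset\Gamma$, it does so at all times. So $X_k$ follows a word $w^k$, finite or infinite, and $|w^k|\to\infty$.

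Given $j\le n_k$, let $e\ge j$ be the first far time. Pull back a ball of radius $2\rho$ centered in $f^e(X_k)\setminus\NN$. By (b), there is a constant $M_0$ with
\begin{equation}\label{e:collar}
\capa\bigl(f^j(X_k),P(w^k_j)\bigr)\le M_0 .
\end{equation}
Suppose that $uv$ is a prefix of $w^k$, with $|v|$ and $m(u,v)$ bounded. Apply Lemma~\ref{l:pull}(1) from the last letter of $v$, with $a=1/2$ and $b=1$. The multiplicity is at most $m(u,v)+|v|$, so by (\ref{e:collar}),
\begin{equation}\label{e:star}
\capa(X_k,P(uv))\ \text{ is bounded.}
\end{equation}

\medskip{\it $*$ Kind I.} We may assume that $w^k$ converges to a sequence $\xi$, and $X_k$ to a continuum $X$. We exclude three cases.

1) {\it Some recurrent word $v$ of $\xi$ has unbounded gaps.} Then $\xi$ contains arbitrarily long words $uv$ in which $v$ occurs once. Let $u'uv$ be the prefix of $\xi$ ending with the first occurrence of $uv$. Then $m(u'u,v)\le2$, and (\ref{e:star}) contradicts Lemma~\ref{l:crit}.

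2) {\it All recurrent words have bounded gaps, and $\xi$ is not eventually periodic.} Some word of length $q_0+1$ with distinct first and last letters is recurrent. So the words of period $q_0$ in $\xi$ have bounded length. By (c), the closure $\mathcal X\subset\ol W$ of the orbit of $X$ avoids $Z$. A point of $\mathcal X\cap\Gamma$ would stay in $\Gamma\cap\ol W\subset\NN$ forever. By (a), $\mathcal X$ therefore avoids $\Gamma$, and $X$ follows $\xi$. Replace $S$ by $\mathcal X$ and $E$ by $E\cup\Gamma$ in section~\ref{s:pieces}. Then Proposition~\ref{p:rec} contradicts Lemma~\ref{l:crit}.

3) {\it $\xi$ is eventually periodic, of period $p$, and infinitely many $w^k$ are not prefixes of $\xi$.} Let $uv$ be the prefix of $w^k$ ending at the first disagreement, with $|v|=p+1$. Then $|u|\to\infty$, and the first and last letters of $v$ differ. The other occurrences of $v$ in $uv$ start within the preperiod of $\xi$. So $m(u,v)$ is bounded, and (\ref{e:star}) contradicts Lemma~\ref{l:crit}.

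Hence $\xi$ is eventually periodic, and $w^k$ is a prefix of $\xi$ for large $k$. It remains to delete the preperiod.

\medskip{\it $*$ Kind II.} Cases 1) and 2), applied to the single continuum $X_k$, show that each $w^k$ is eventually periodic. Since there is no bad sequence of kind I, there is $r<\rho$ such that all pullbacks, along orbits in $\Lambda'$, of balls of radius $2r$ have diameter at most $\rho$.

Fix $k$ so large that all iterates of $X_k$ have diameter less than $r$, and let $x\in X_k\cap\Lambda'$. For a far time $e$, the pullbacks of $B(f^e(x),2r)$ along the orbit of $x$ lie in $\{\chi=1\}$ and avoid $\Gamma$. The one at time $j$ thus lies in $P(w^k_j\dots w^k_e)$.

Suppose that no critical point follows a shift of the periodic part of $w^k$. Then this pullback can contain a critical point only when $j$ or $e-j$ is bounded. So $\capa(X_k,P(w^k_0\dots w^k_e))$ stays bounded as $e\to\infty$, contrary to Lemma~\ref{l:crit}.

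Hence the periodic parts of the $w^k$ belong to a finite set. Pass to a subsequence, and replace each $X_k$ by a suitable iterate.
\end{proof}

\section{The ``periodic'' case}\label{s:per}

\subsection{Rays and fixed points of a full continuum}

Let $g$ be a rational map of degree $D\ge2$, and $C\subset\C$ a non-degenerate full continuum with $g(C)\subset C$. Put $V=\Cb\setminus C$. Let $\phi:V\to\D$ be a Riemann map whose zero is not fixed by $g$, and let $G=-\log|\phi|$, extended by $0$ on $C$. The function $G\circ g$ is subharmonic near $C$ and vanishes on $C$. By the maximum principle there is $M_1$ with
\begin{equation}\label{e:green}
G\circ g\le M_1G\quad\text{near }C .
\end{equation}

The next two lemmas are classical when $C$ is the filled Julia set of a polynomial. The proof of the first follows Eremenko and Levin~\cite{EL}. For the second, compare~\cite{GM} and~\cite{BFMOT}.

\begin{lem}\label{l:land}
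There is a periodic ray at every repelling periodic point $a\in C$.
\end{lem}
\begin{proof}
We may assume that $a$ is fixed. Use the notation of section~\ref{s:rays}, with $B=\{|z|<1\}$. Take $z_0\in B\setminus C$ and $z_n=\lambda^{-n}z_0$. By (\ref{e:green}), $G(z_n)\ge M_1^{-n}G(z_0)$. It suffices to show that two of the $z_n$ lie in the same component of $B\setminus C$.

Suppose not, and let $\theta_n(t)$ be the angular measure of the component of $z_n$ on the circle $|z|=t$. All these circles meet $C$. The Carleman--Tsuji estimate of harmonic measure \cite[Theorem~III.67]{Ts} gives
$$G(z_n)\le\text{const}\cdot\exp\Bigl(-\pi\int_{2|z_n|}^{1/2}\frac{dt}{t\,\theta_n(t)}\Bigr).$$
Since $\sum_n\theta_n\le2\pi$, we have $\sum_{N\le n<2N}1/\theta_n\ge N^2/2\pi$ for $2|z_N|\le t\le1/2$. So for some $n\in[N,2N)$ the integral is at least a constant times $N^2$. This contradicts the lower bound on $G(z_n)$ when $N$ is large.
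\end{proof}

\begin{lem}\label{l:fix}
The continuum $C$ contains a fixed point which is either non-repelling, or repelling with no fixed ray.
\end{lem}
\begin{proof}
Suppose that the $s$ fixed points in $C$ are all repelling and have fixed rays. Consider $h=(\phi\circ g)/\phi$ on $g^{-1}(V)\subset V$. It has $D$ zeros, and $\liminf|h|\ge1$ at the boundary. So $h:\{|h|<1\}\to\D$ is proper of degree $D$. For $M$ large and $\varepsilon$ small, consider the connected set
$$\Sigma=\{\zeta\mid\ |1-\zeta|<\min(\varepsilon,M(1-|\zeta|))\}.$$

We claim that $h^{-1}(\Sigma)$ accumulates only on fixed points of $g$ as $\varepsilon\to0$. This is clear for limit points in $V$. If $z$ is close to $C$ and $h(z)\in\Sigma$, then $|\phi(g(z))|<|\phi(z)|$ and, by (\ref{e:green}),
$$|\phi(g(z))-\phi(z)|\le M(1-|h(z)|)\le M\bigl(G(g(z))-G(z)\bigr)\le MM_1G(z).$$
So $z$ and $g(z)$ are at bounded hyperbolic distance in $V$. Their spherical distance tends to $0$ as $z\to C$, which proves the claim.

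Thus $h^{-1}(\Sigma)$ splits into parts near the fixed points, and the degrees of $h$ on these parts add up to $D$. Near a fixed point in $V$, the degree is at least its multiplicity.

Near a fixed point $a\in C$ the degree is at least $1$. Indeed, take $z_n\to a$ on the fixed ray with $g(z_n)=z_{n-1}$. By the Schwarz lemma, consecutive points are at bounded hyperbolic distance, so $|1-h(z_n)|=O(G(z_n))$. By Koebe's theorem $G\le\text{const}\cdot\dist(\cdot,C)^{1/2}$ near $C$, so $G(z_n)$ decays exponentially. Hence there is $\beta>0$ with $G(z_{n-1})\ge(1+\beta)G(z_n)$ for infinitely many $n$. For these $n$, $1-|h(z_n)|$ is at least a constant times $G(z_n)$. So $h(z_n)\in\Sigma$ if $M$ and $n$ are large.

Therefore $V$ contains at most $D-s$ fixed points, counted with multiplicity. But $g$ has $D+1$ fixed points.
\end{proof}

\subsection{Proof of Theorem~\ref{t:shrink}}

By Lemmas~\ref{l:nobad} and~\ref{l:min}, the theorem follows from the next proposition with $\Lambda'=\Lambda$.

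\begin{prop}\label{p:main}
Let $\Lambda$ satisfy {\rm(N)} and have a cutting graph. Suppose that every minimal bad sequence for $\Lambda'$ has its support in $\Lambda$. Then there is no bad sequence for $\Lambda'$.
\end{prop}
\begin{proof}
Take a minimal bad sequence, of kind I if there is one.

\medskip{\it $*$ Getting rid of the poles.} Apply Proposition~\ref{p:per} to the given graph. Let $p$ be the period of $\pi$, and $g=f^p$. Keep the times that are multiples of $p$, omitting the last one in kind I. This gives a bad sequence for $g$. Let $S$ be the support of a minimal refinement of it.

For $0\le i<p$ we have $f^i(S)\subset\ol{\pi_i}\cap\Lambda$, so the hull of $f^i(S)$ contains no pole of $f$. Hence $g$ has no pole in $\widehat S$, and $g(\widehat S)\subset\widehat S$. From now on we work with $g$. Condition~2 in the definition of a cutting graph holds automatically for $S$.

Proposition~\ref{p:per} has the following consequence for any cutting graph $\Gamma$ of $S$.
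\begin{quote}
$(\star)$ \ Suppose that points of $S$ follow arbitrarily long words of period $k$. If $y\in S$ and $y,\dots,g^k(y)\notin\Gamma$, then $y$ and $g^k(y)$ lie in the same face.
\end{quote}
Indeed, the periodic sequence given by the proposition then has period $k$.

\medskip{\it $*$ The components of $\widehat S$.} Every partition of $\widehat S$ into open and closed sets is refined by a finite family of Jordan disks with disjoint closures. Their boundaries, joined to $\infty$ outside $\widehat S$, form a cutting graph. By Proposition~\ref{p:per}, the partition is refined by one whose elements are permuted cyclically. So the space of components of $\widehat S$ is an adding machine or a finite cycle.

In the first case $\widehat S$ has no interior, by Sullivan's theorem. Then $S=\widehat S$ is a solenoid, contrary to (N). If $\widehat S$ is a cycle of points, this cycle is repelling. No bad sequence stays near it, as in (a) above. So $\widehat S$ is a cycle of $m$ non-degenerate full continua. Let $C$ be one of them. Note that $\partial C\subset S$.

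\medskip{\it $*$ All periodic points in $C$ are repelling.} Otherwise, by (N), some component $A$ of the interior of $C$ is an attracting basin. Let $k$ be its period. The map $g^k|_A$ is conjugate to a Blaschke product which is expanding on the circle. Each periodic point of the circle gives a periodic arc in $A$, landing at a repelling periodic point of $\partial A\subset\partial C$. Distinct points of the circle give distinct landing points, because $C$ is full.

Let $x_0$ be the landing point associated with a fixed point of the circle. Choose a cycle of the circle, of period at least $2$, whose landing points avoid the orbit of $x_0$. Take the corresponding arcs in $A$ and, by Lemma~\ref{l:land}, geodesic rays outside $\widehat S$ at their landing points. Take the orbits of all these germs under $g$. By disjoint arcs, join the inner germs to the attracting points and the outer ones to $\infty$. This is a cutting graph, and the sectors into which it divides $A$ lie in distinct faces.

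The itinerary of $x_0$ has period $k$. But infinitely many periodic points of the circle are mapped from one sector to another. One of them gives a point $y\in\partial A$ whose orbit avoids the graph, with $y$ and $g^k(y)$ in distinct faces. This contradicts $(\star)$.

\medskip{\it $*$ Two successive cuts.} By Lemmas~\ref{l:fix} and~\ref{l:land}, $g^m$ has a fixed point $\alpha\in C$ with a geodesic ray of exact period $q\ge2$ under $g^m$. Extend the rays in its orbit under $g$ to $\infty$, by disjoint arcs outside $\widehat S$. This is a cutting graph, and it meets $C$ only at $\alpha$.

Points of $S$ close to $\alpha$ follow long words of period $mq$. By $(\star)$, $g^{mq}$ maps each point of $S\cap C$ to $\alpha$ or into its own face. The $q$ rays at $\alpha$ divide the sphere into sectors. Choose one that meets $C$, and let $C_0$ be the intersection of its closure with $C$. This is a non-degenerate full continuum, and $g^{mq}(\partial C_0)\subset C_0$. Hence $g^{mq}(C_0)\subset C_0$.

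Apply Lemma~\ref{l:fix} to $g^{mq}$ and $C_0$. The point $\alpha$ now has a fixed ray. So we obtain a fixed point $\alpha'\ne\alpha$, with a geodesic ray which is not fixed by $g^{mq}$. Near $\alpha'$ the sets $C_0$ and $\widehat S$ coincide. Build a cutting graph from the orbit of this ray, as before.

The orbit of $\alpha$ avoids the new graph, and its itinerary has period $mq$. On the other hand, $g^{mq}$ moves every sector at $\alpha'$, and these sectors lie in distinct faces. A point $y\in S\setminus\{\alpha'\}$ close to $\alpha'$ contradicts $(\star)$.
\end{proof}

\section{Proof of Theorem~\ref{t:basin} and of Corollary~\ref{c:julia}}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{t:basin}]
By Theorem~\ref{t:shrink} and Lemma~\ref{l:lc}, it suffices to find a cutting graph for $\partial U$. If there is no polar hole, take $\Gamma=\{\infty\}$.

Otherwise take the rational rays given by the hypothesis. By (N), the periodic points of $\partial U$ are repelling. By section~\ref{s:rays} we may replace these rays by lifts of geodesic rays, with the same landing points and in the same components of $\Cb\setminus\partial U$. Their forward orbits then form a finite invariant family of disjoint germs.

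In each component of $\Cb\setminus\partial U$ containing some of these germs, join them to one point by disjoint arcs. In $U$, this point is $\infty$. Every landing point has a germ in $U$, so we obtain a connected graph $\Gamma$ which satisfies condition~1.

A pole outside $U$ lies in a polar hole $H$. The graph contains a Jordan curve passing through $U$ and $H$. Any face $Q$ lies on one side of this curve. The other side, together with $U$ and $H$, is a connected set disjoint from $\ol Q\cap\partial U$. This is condition~2.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:julia}]
We use Ma\~n\'e's theorem~\cite{Ma}. Let $x\in J(f)$ be neither parabolic nor in the $\omega$-limit set of a recurrent critical point. Then for every $\varepsilon>0$ there is a neighborhood $W$ of $x$ such that the components of $f^{-n}(W)$ all have diameter at most $\varepsilon$, and these diameters tend to $0$ uniformly as $n\to\infty$.

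Take $\Lambda'=J(f)$ and $x\in J(f)\setminus\Lambda$. By the first assertion, $x$ is not in the support of a bad sequence of kind I. By the second, a non-degenerate continuum has only finitely many iterates inside $W$. So $x$ is not in the support of a minimal sequence of kind II. By Proposition~\ref{p:main} and Lemma~\ref{l:nobad}, pullbacks shrink along $J(f)$.

Suppose that $J(f)$ is connected. Every Fatou component is then a disk which is eventually mapped to an attracting one. By Lemma~\ref{l:lc}, applied to an iterate, the periodic components have locally connected boundary. Lifting the paths $\gamma(\theta,\cdot)$ gives the same for the other components.

A continuum in the sphere is locally connected if its complementary components have locally connected boundaries and diameters tending to $0$~\cite{Wh}. It remains to check the diameters.

Finitely many Fatou components are periodic or meet a critical orbit. Any other component $\Omega$ is mapped conformally, by some $f^n$, onto one of finitely many components $\Omega'$. Moreover $n\to\infty$ as $\Omega$ varies. Choose a compact connected set $K\subset\Omega'$ such that every point of $\Omega'\setminus K$ lies on a tail of a lifted path $\gamma(\theta,\cdot)$, of diameter at most $r$, which joins $K$ to $\partial\Omega'$. The lifts of these tails to $\Omega$ have diameter at most $\varepsilon_n$. The area of $\Omega$ tends to $0$, so by Koebe's theorem the diameter of the lift of $K$ does too. Hence $\diam\Omega\to0$.
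\end{proof}

\end{document}
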